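# The exact decay threshold in Wiener's lemma for Schur algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the concave subexponential weights for which the weighted Schur algebra over a finitely generated group is inverse-closed in $B(\ell^2)$. They are also exactly the weights for which $\ell^p$-stability is independent of $p$. On $\mathbb Z^d$ the condition is $\sum \log\omega(n)/(n\log^2 n)=\infty$. In particular logarithmic decay does not suffice, which answers a question of Tessera, while polynomial decay is not necessary. We also show that a discrete group is quasi-Hermitian if and only if it has subexponential growth, and we find the critical weight exponent for the Grigorchuk group.

## 1. Introduction

Let $X$ be a countable set with an integer-valued metric $d$. (Any metric may be rounded up.) Let $V\ge2$ be a finite nondecreasing function such that every closed ball of radius $n\ge1$ has at most $V(n)$ points. On an infinite finitely generated group we use a word metric $d(x,y)=|x^{-1}y|$ and take $V(n)=|B(n)|$, where $B(n)$ is the ball about the identity $e$.

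Call $\rho:\mathbb N_0\to[0,\infty)$ *admissible* if it is concave, $\rho(0)=0$ and $\rho(n)/n\to0$. The *Schur algebra* $\mathcal A_\rho(X)$ with weight $\omega=e^\rho$ is the Banach $*$-algebra of matrices with
$$\|A\|_\rho=\max\Big\{\sup_x\sum_y|A(x,y)|e^{\rho(d(x,y))},\ \sup_y\sum_x|A(x,y)|e^{\rho(d(x,y))}\Big\}<\infty .$$
The unweighted norm $\|A\|_0$ dominates the operator norm on every $\ell^p(X)$, $1\le p\le\infty$. Put
$$\lambda_p(A)=\inf_{0\ne c\in\ell^p}\|Ac\|_p/\|c\|_p .$$
The matrix $A$ is *$\ell^p$-stable* if $\lambda_p(A)>0$. The algebra is *inverse-closed* (satisfies Wiener's lemma) if it contains the inverse of each of its elements that is invertible on $\ell^2$. A Banach $*$-algebra is *symmetric* if every $a^*a$ has nonnegative spectrum.

### Previous results

Suppose that $\omega(n)\ge C(1+n)^\delta$ for some $C,\delta>0$. Building on Barnes [2], Gröchenig and Leinert [7] proved that $\mathcal A_\rho(\mathbb Z^d)$ is then inverse-closed. Sun [17] treated spaces of polynomial growth. Under the same lower bound on the weight, Tessera [19] proved that stability is independent of $p$ on doubling spaces; see also [1, 16]. Recent extensions such as [9] retain a growth hypothesis on the weight.

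Both conclusions fail without a weight. They also fail for band matrices on spaces containing a Lipschitz copy of the 3-regular tree [19, 20]. Tessera [19, §1.4] asked whether they hold on $\mathbb Z$ for slower decay, such as logarithmic decay.

### New results

For $n\ge1$ define
$$\nu_n=n\,\big(2\rho(n)-\rho(n-1)-\rho(n+1)\big)\ge0,$$
and consider the condition
$$\sum_{n\ge1}\frac{\nu_n}{\log V(n)}=\infty. \tag{D}$$

**Theorem 1.** Let $X$ be as above and let $\rho$ be admissible and satisfy (D). If $A\in\mathcal A_\rho(X)$ is $\ell^p$-stable for one $p\in[1,\infty]$, then it is $\ell^q$-stable for all $q\in[1,\infty]$ and has a left inverse in $\mathcal A_\rho(X)$. The algebra $\mathcal A_\rho(X)$ is inverse-closed and symmetric.

No doubling or polynomial growth is assumed. On every group the condition is exact.

**Theorem 2.** Let $G$ be an infinite finitely generated group and let $\rho$ be admissible. The following are equivalent:

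1. (D) holds.
2. $\mathcal A_\rho(G)$ is inverse-closed.
3. $\mathcal A_\rho(G)$ is symmetric.
4. For matrices in $\mathcal A_\rho(G)$, $\ell^p$-stability does not depend on $p$.

If (D) fails, then for all $1\le p<q\le\infty$ some $A\in\mathcal A_\rho(G)$ is invertible on $\ell^q$ and not $\ell^p$-stable.

**Corollary 3.** On $\mathbb Z^d$, and on every infinite finitely generated group of polynomial growth, these properties hold if and only if
$$\sum_{n\ge2}\frac{\log\omega(n)}{n\log^2 n}=\infty .$$
If $\log V(n)\asymp n^\alpha$ with $0<\alpha<1$, then (D) is equivalent to $\sum n^{-1-\alpha}\log\omega(n)=\infty$.

So the answer to Tessera's question is negative for every weight $\log^s(e+n)$. If $\omega(n)\asymp n^{1/(\log\log n)^\gamma}$ with $\gamma>0$, Wiener's lemma holds on $\mathbb Z^d$ exactly when $\gamma\le1$.

Our last theorem shows that obstructions from growth persist for convolution operators. A discrete group is *quasi-Hermitian* if every finitely supported $f=f^*$ has real spectrum in $\ell^1(G)$.

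**Theorem 4.**

(a) A discrete group is quasi-Hermitian if and only if all its finitely generated subgroups have subexponential growth.

(b) Let $G$ be finitely generated and $\rho$ admissible. Suppose $G$ carries a probability measure $\mu$ with finite entropy, positive asymptotic entropy and $\sum_g\mu(g)\rho(|g|)<\infty$. Then $\ell^1(G,e^{\rho(|\cdot|)})$ is not symmetric.

(c) Let $G$ be the first Grigorchuk group, $\alpha_0\approx0.7674$ its growth exponent, and $0<\beta<1$. Then $\ell^1(G,e^{|\cdot|^\beta})$ is symmetric if and only if $\beta\ge\alpha_0$.

In (a), "if" is due to Hulanicki and Palma (see [12, 15]). The converse was known for groups with a free subsemigroup (Jenkins), and for nonamenable and elementary amenable groups (Samei–Wiersma [15]). Omland [11] recently characterized symmetry of the unweighted algebra $\ell^1(G)$; his construction uses infinitely supported elements and gives no control on their decay. Sufficient conditions for symmetry of weighted group algebras are in [6, 14].

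### Method

Theorem 1 grows out of Sun's stability criterion [18], which has relatives in [1, 16, 19]. There one truncates the matrix to a band, commutes it with a slowly varying cutoff, compares $\ell^p$ and $\ell^q$ norms at a cost $V^{|1/p-1/q|}$, and repeats with small steps in $1/p$.

We make two changes. First, the cutoff is adapted to the vector, and the commutator is absorbed into a family of perturbations of $A$. Second, each step is taken at a new scale. The permitted steps may shrink, and (D) says that their sum diverges.

For the converse we embed binary trees in $G$ with few long edges at every scale.

## 2. Weights

The increments $s_n=\rho(n)-\rho(n-1)$ decrease to $0$, and $\nu_n/n=s_n-s_{n+1}$. Hence
$$\rho(r)=\sum_{j=1}^r\sum_{n\ge j}(s_n-s_{n+1})=\sum_{n\ge1}\nu_n\min(r/n,1). \tag{1}$$
Put
$$\tau(t)=\sum_{n\le t}\nu_n,\qquad \rho_t(r)=\sum_{n>t}\nu_n\min(r/n,1).$$
Then $\rho(r)\ge\tau(r)$. The function $\rho_t$ is nondecreasing and subadditive, satisfies $0\le\rho-\rho_t\le\tau(t)$, and tends to $0$ pointwise as $t\to\infty$.

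Corollary 3 follows from Theorem 2, (1), Tonelli's theorem and the elementary estimates
$$\sum_{r\ge2}\frac{\min(r/n,1)}{r\log^2r}\asymp\frac1{\log(n+1)},\qquad \sum_{r\ge1}\frac{\min(r/n,1)}{r^{1+\alpha}}\asymp n^{-\alpha}.$$

**Lemma 5.** If (D) holds, there are positive integers $R_k$, $k\ge1$, with
$$\rho(R_k)\ge2^k,\qquad \sum_k2^{k-1}\min(r/R_k,1)\le\rho(r)\ \text{ for all }r,\qquad \sum_k\frac{2^k}{\log V(R_k)}=\infty .$$

*Proof.* By (D), $\tau$ is unbounded. For $t>0$ let $R(t)$ be the least integer $R$ with $\tau(R)\ge t$, and put $R_k=R(2^k)$. The first property is clear.

For nonincreasing $F\ge0$ we have $\sum_n\nu_nF(n)=\int_0^\infty F(R(t))\,dt$, and
$$\sum_k2^{k-1}F(R_k)\le\int_1^\infty F(R(t))\,dt,\qquad \int_2^\infty F(R(t))\,dt\le\sum_k2^kF(R_k).$$
Take $F(n)=\min(r/n,1)$ in the first inequality and $F=1/\log V$ in the second. ∎

## 3. Proof of Theorem 1

### 3.1. A cutoff that changes the exponent

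**Lemma 6.** Let $1\le p\le\infty$, $1\le q<\infty$ and $R\in\mathbb N$. Let $a\ge4|1/p-1/q|\log V(R)$. For $b,c\in\ell^q(X)$ with $c\ne0$ there is $w:X\to(0,\infty)$ such that $wb,wc\in\ell^p(X)$,
$$\Big|\log\frac{w(x)}{w(y)}\Big|\le a\,\frac{d(x,y)}R\quad\text{whenever }d(x,y)\le R,$$
and
$$\frac{\|wb\|_p}{\|wc\|_p}\le e^a\,\frac{\|b\|_q}{\|c\|_q}.$$

*Proof.* Write $V=V(R)$ and $\delta=|1/p-1/q|$. Let $d_R(x,z)\in[0,\infty]$ be the least total length of a chain from $z$ to $x$ with steps of length at most $R$.

Among the shortest chains take one with the fewest steps. Any two consecutive steps then have total length greater than $R$, since otherwise they could be merged. So if $d_R(x,z)\le jR$, this chain has at most $2j-1$ steps. For given $z$ there are thus at most $V^{2j-1}$ such points $x$. Therefore $\psi_z(x)=V^{-3d_R(x,z)/R}$ satisfies
$$\sum_x\psi_z(x)\le\sum_{j\ge1}V^{2j-1}V^{-3(j-1)}\le2V .$$

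By homogeneity assume $\|c\|_q=1$, and $\|b\|_q=1$ or $b=0$. Choose a strictly positive $g\ge|b|^q+|c|^q$ with $\sum g\le3$, and put
$$m(x)=\sum_zg(z)\psi_z(x),\qquad w=m^{1/p-1/q}.$$
Then $m\ge g$ and $\sum m\le6V\le V^4$. If $d(x,y)\le R$, then $\psi_z(x)\le V^{3d(x,y)/R}\psi_z(y)$ for every $z$. The same inequality holds for $m$, which gives the bound on $\log w$.

Let $u$ be $c$, or $b$ if $b\neq0$, and put $f=|u|m^{-1/q}$. Regard $m$ as a measure on $X$. Then
$$0\le f\le1,\qquad \|f\|_{L^q(m)}=1,\qquad \|f\|_{L^p(m)}=\|wu\|_p .$$
By Hölder's inequality and $f\le1$, the number $\|wu\|_p$ lies in $[1,V^{4\delta}]$ if $p\le q$, and in $[V^{-4\delta},1]$ if $p\ge q$. In both cases the required ratio is at most $V^{4\delta}\le e^a$. ∎

### 3.2. Stability

Let $\|A\|_\rho=1$ and $\lambda=\lambda_p(A)>0$. With $R_k$ from Lemma 5, define
$$a_k=\frac{2^k}8,\qquad \delta_k=\frac{a_k}{4\log V(R_k)},\qquad \varepsilon_k=e^{-\frac34 2^k},\qquad \sigma_k(r)=\sum_{j\ge k}a_j\min(r/R_j,1).$$
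Then $\sum\delta_k=\infty$, $\sigma_k\le\rho/4$, and $\sigma_k\to0$ pointwise.

For a real function $h$ on $X\times X$ put $A^h(x,y)=e^{h(x,y)}A(x,y)$. For $s\in[1,\infty]$ define
$$\Lambda_k(s)=\inf\big\{\lambda_s(A^h):\ |h(x,y)|\le\sigma_k(d(x,y))\text{ for all }x,y\big\}.$$

*Starting point.* For $h$ as in this infimum,
$$\|A^h-A\|_0\le\sup_r\,(e^{\sigma_k(r)}-1)e^{-\rho(r)} .$$
The expression under the supremum tends to $0$ pointwise as $k\to\infty$. It is bounded by $e^{-3\rho(r)/4}$, which tends to $0$ as $r\to\infty$. So the supremum tends to $0$, and we can fix $K$ with
$$\Lambda_K(p)\ge\lambda/2,\qquad 2\sum_{k\ge K}e^{-2^{k-1}}\le\lambda/4. \tag{2}$$

*One step.* We claim that if $t<\infty$ and $|1/s-1/t|\le\delta_k$, then
$$\Lambda_{k+1}(t)\ge e^{-a_k}\Lambda_k(s)-2\varepsilon_k. \tag{3}$$

Let $|h|\le\sigma_{k+1}\circ d$ and $0\ne c\in\ell^t$. Write $A^h=A_0+A_1$, where $A_0$ consists of the entries with $d(x,y)\le R_k$. Since $\sigma_{k+1}\le\rho/4$ and $\rho(R_k)\ge2^k$, we have $\|A_1\|_0\le\varepsilon_k$.

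Apply Lemma 6 with exponents $(s,t)$, $R=R_k$, $a=a_k$ and $b=A_0c$. The matrix $wA_0w^{-1}+A_1$ equals $A^{h'}$ for some $h'$ with $|h'|\le\sigma_k\circ d$. Testing it on $wc$ gives
$$\Lambda_k(s)\le\frac{\|wA_0c\|_s}{\|wc\|_s}+\varepsilon_k\le e^{a_k}\frac{\|A_0c\|_t}{\|c\|_t}+\varepsilon_k\le e^{a_k}\Big(\frac{\|A^hc\|_t}{\|c\|_t}+2\varepsilon_k\Big).$$
This proves (3).

*Iteration.* Choose $L$ with $\sum_{K\le k<L}\delta_k\ge1$. Given $q<\infty$, choose exponents $p_K=p,p_{K+1},\dots,p_L=q$, all finite except possibly the first, with $|1/p_k-1/p_{k+1}|\le\delta_k$.

Put $u_k=\sum_{K\le j<k}a_j$, so that $u_{k+1}\le2^k/4$. By (3),
$$e^{u_{k+1}}\Lambda_{k+1}(p_{k+1})\ge e^{u_k}\Lambda_k(p_k)-2e^{-2^{k-1}}.$$
Summing and using (2), we obtain
$$\lambda_q(A)\ge\Lambda_L(q)\ge\kappa:=e^{-u_L}\lambda/4 .$$
The constant $\kappa$ does not depend on $q<\infty$.

*The case $q=\infty$.* If $c$ is finitely supported, then $Ac\in\ell^1$, and letting $q\to\infty$ gives $\|Ac\|_\infty\ge\kappa\|c\|_\infty$.

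For general $c\in\ell^\infty$ and $z\in X$, let $\varphi=(1-d(\cdot,z)/N)_+$. Then
$$\kappa|c(z)|\le\|A\varphi c\|_\infty\le\|Ac\|_\infty+\|A\varphi-\varphi A\|_0\|c\|_\infty .$$
The commutator has norm at most $\sup_r\min(r/N,1)e^{-\rho(r)}$, which tends to $0$ as $N\to\infty$. Hence $\lambda_\infty(A)\ge\kappa$.

### 3.3. Inverses

Let $A\in\mathcal A_\rho(X)$ be invertible on $\ell^2$. By §3.2, $A$ is $\ell^1$-stable and $A^*$ is $\ell^\infty$-stable. So $A$ is injective with closed dense range on $\ell^1$, and is invertible there. In particular $c=A^{-1}\delta_z\in\ell^1$ for each $z$.

We recover the weight using auxiliary weights, in the spirit of [7]. We have
$$\sup_r\,(e^{\rho_t(r)}-1)e^{-\rho(r)}\to0\qquad(t\to\infty).$$
Indeed, for $r,t\ge r_0$ the expression is at most $e^{-\tau(r_0)}$, and for each $r<r_0$ it tends to $0$. Fix $t$ so that the supremum is at most $\lambda_1(A)/(2\|A\|_\rho)$.

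Let $w(x)=\exp\min\{\rho_t(d(x,z)),N\}$. Since $|\log w(x)-\log w(y)|\le\rho_t(d(x,y))$, we get $\|wAw^{-1}-A\|_0\le\lambda_1(A)/2$. Therefore
$$\tfrac12\lambda_1(A)\|wc\|_1\le\|wAc\|_1=w(z)=1 .$$
Letting $N\to\infty$ gives
$$\sum_x|A^{-1}(x,z)|e^{\rho(d(x,z))}\le2e^{\tau(t)}/\lambda_1(A)$$
for all $z$. The same argument for $A^*$ bounds the rows. So $A^{-1}\in\mathcal A_\rho(X)$.

Thus spectra in $\mathcal A_\rho(X)$ and in $B(\ell^2)$ agree, and the algebra is symmetric. Finally, an $\ell^p$-stable $A$ is $\ell^2$-stable, so $(A^*A)^{-1}A^*$ is a left inverse in $\mathcal A_\rho(X)$. Theorem 1 is proved. ∎

## 4. Binary trees in groups

Let $G$ be infinite and finitely generated. The function $v=\log_2V$ is nondecreasing, unbounded and subadditive.

An *$n$-tree* is an injective map $\phi$ from the binary words of length less than $n$ into $G$, with $\phi(\emptyset)=e$. The edge from a word $u$ to its child $ui$ has length $d(\phi(u),\phi(ui))$. A *branch* is a path from the root to a leaf. For $R\in\mathbb N$ put
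$$C_R(\phi)=\max_{\text{branches}}\ \sum_{\text{edges of the branch}}\min(\text{length}/R,\,1).$$

**Proposition 7.** There is a constant $C$ such that, for arbitrarily large $n$, some $n$-tree $\phi$ satisfies
$$C_R(\phi)\le Cn/v(R)\qquad\text{for all }R\in\mathbb N .$$

We build large trees by joining disjoint translates of smaller ones. This is similar in spirit to the iterated tilings of [3] and the amplification in [11].

**Lemma 8.** Let $r,J,n$ be positive integers with $n\le v(r)/2000$ and $v(Jr)\ge Jv(r)/4$. Let $\phi$ be an $n$-tree with image in $B(r)$. For each integer $1\le m\le6J$ there is an $mn$-tree $\phi'$ with image in $B(6Jr)$ such that
$$C_R(\phi')\le mC_R(\phi)+2500\,J\min(r/R,1)\qquad\text{for all }R .$$

*Proof.* Put $N=2^n$ and let $D$ be the image of $\phi$. Then $|D|<N$.

*Step 1: positions for the translates.* Choose $Y\ni e$ maximal such that the sets $yD$, $y\in Y$, are disjoint. By maximality, each $x\in G$ lies in $\pi(x)DD^{-1}$ for some $\pi(x)\in Y$. We take $\pi(e)=e$. The map $\pi$ moves points by at most $2r$ and is at most $N^2$-to-one.

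Join two points of $Y$ when their distance is at most $5r$. This graph has degrees at most $\Delta=2^{5v(r)}$. Its ball of radius $J$ about $e$ contains $\pi(B(Jr))$, because $\pi$ sends a chain with steps at most $r$ to a chain with steps at most $5r$.

Let $\mathcal T$ be a breadth-first spanning tree of this ball, rooted at $e$. It has height at most $J$, lies in $B(5Jr)$, and has at least $2^{Jv(r)/4-2n}$ vertices.

*Step 2: $\mathcal T$ branches often.* Put $M=N^{241}$. We use a variant of the Horton–Strahler number. A leaf has rank $0$. If the largest rank among the children of $x$ is $t$, then $x$ has rank $t+1$ when at least $M$ children have rank $t$, and rank $t$ otherwise.

If $x$ has rank at most $s$ and its subtree has height at most $h$, then that subtree has at most $(M+1)^h\Delta^s$ vertices. Indeed, at most $M-1$ children have rank $s$, and the others, at most $\Delta$ in number, have smaller rank. By induction on $h$, the number of vertices is at most
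$$1+(M-1)(M+1)^{h-1}\Delta^s+(M+1)^{h-1}\Delta^s\le(M+1)^h\Delta^s .$$

Now let $s\le J$ be the rank of the root. Since $M+1\le2^{242n}$,
$$Jv(r)/4-2n\le242nJ+5s\,v(r).$$
As $244n\le v(r)/8$, this gives $s\ge J/40$.

*Step 3: an $N$-ary tree in $\mathcal T$.* Suppose $x$ has rank $t$ and its subtree has height at most $h$. We claim that the complete $N$-ary tree of depth $240t$ maps injectively into that subtree, with root sent to $x$, so that along each branch the $\mathcal T$-distances between consecutive images add up to at most $h+480t$.

This is trivial for $t=0$. For $t\ge1$, descend from $x$ through vertices of rank $t$ as far as possible, say for $j\ge0$ steps. The vertex reached has at least $M$ children of rank $t-1$. Since $N+\dots+N^{240}\le M$, we can send levels $1,\dots,240$ of the $N$-ary tree to distinct such children.

Continue from the images of level $240$ by induction. Their subtrees are disjoint and contain no other vertex used so far, so the map is injective. Each branch has length at most
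$$(j+1)+2\cdot239+(h-j-1)+480(t-1)\le h+480t .$$

Apply the claim to the root, and note that $240s\ge6J\ge m$. We obtain distinct points $y(u_1,\dots,u_j)\in Y\cap B(5Jr)$ for $0\le j<m$ and $u_i\in\{0,1\}^n$, with $y(\emptyset)=e$. Along each branch, the distances in $G$ between consecutive points add up to at most $5r\cdot481J$.

*Step 4: joining.* A binary word of length less than $mn$ can be written uniquely as $u_1\cdots u_jw$ with $|u_i|=n$ and $|w|<n$. Define
$$\phi'(u_1\cdots u_jw)=y(u_1,\dots,u_j)\,\phi(w).$$
This map is injective because the sets $yD$ are disjoint. Its image lies in $B(6Jr)$.

A branch of $\phi'$ consists of $m$ translated branches of $\phi$ and $m-1<6J$ connecting edges. The connecting edges have total length at most $(m-1)r+2405Jr\le2500Jr$. They therefore contribute at most $\min(6J,2500Jr/R)$ to $C_R(\phi')$. ∎

*Proof of Proposition 7.* Choose $r_0$ with $v(r_0)\ge2000$. Given $r_k$, let $J_k$ be the least positive integer with $v(J_kr_k)\le J_kv(r_k)/2$. If there is none, stop.

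Otherwise $J_k\ge2$, and minimality gives
$$v(J_kr_k)\ge(J_k-1)v(r_k)/2\ge J_kv(r_k)/4 .$$
Let $r_{k+1}=tJ_kr_k$, where $t\ge6$ is the least integer for which $v(tJ_kr_k)\ge2v(r_k)$. Then
$$v(r_{k+1})\ge2v(r_k),\qquad \frac{r_{k+1}}{v(r_{k+1})}\ge\frac{2r_k}{v(r_k)},\qquad \frac{J_k}4\le\frac{v(r_{k+1})}{v(r_k)}\le3J_k. \tag{4}$$
The middle inequality follows from $v(r_{k+1})\le t\,v(J_kr_k)$. So does the last upper bound when $t=6$. When $t>6$, that bound follows from $v(r_{k+1})\le2v(r_k)+v(J_kr_k)$.

We next show that
$$\sum_k\frac{\min(r_k/R,1)}{v(r_k)}\le\frac6{v(R)}. \tag{5}$$
By (4), the terms with $r_k>R$ add up to at most $2/v(R)$. If $r_l$ is the last scale not exceeding $R$, the other terms add up to at most $2r_l/(Rv(r_l))$. This is at most $4/v(R)$, because $v(R)\le\lceil R/r_l\rceil v(r_l)$.

Let $n_k$ be the largest power of $2$ not exceeding $v(r_k)/2000$. Since $2^{n_0}\le V(r_0)$, there is an $n_0$-tree $\phi_0$ in $B(r_0)$. It satisfies
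$$C_R(\phi_0)/n_0\le2r_0/R\le2r_0v(1)/v(R).$$

Given an $n_k$-tree $\phi_k$ in $B(r_k)$, apply Lemma 8 with $J=J_k$ and $m=n_{k+1}/n_k$. By (4), $m$ is an integer at most $6J_k$, and $n_{k+1}\ge J_kv(r_k)/16000$. We obtain an $n_{k+1}$-tree $\phi_{k+1}$ in $B(r_{k+1})$ with
$$\frac{C_R(\phi_{k+1})}{n_{k+1}}\le\frac{C_R(\phi_k)}{n_k}+4\cdot10^7\,\frac{\min(r_k/R,1)}{v(r_k)}. \tag{6}$$

If the construction never stops, (5) and (6) finish the proof. If it stops at $r_k$, then Lemma 8 applies to $\phi_k$ with $m=J$ for every $J$. The resulting $Jn_k$-trees satisfy the bound (6), and (5) again finishes the proof. ∎

## 5. Proof of Theorem 2

By Theorem 1, condition 1 implies the other three. Suppose that (D) fails, and let $1\le p<q\le\infty$. Choose $\theta$ with $2^{-1/p}<\theta<2^{-1/q}$, and $\eta>0$ with $2^{1/p}\theta e^{-\eta}>1$.

Take $n$-trees from Proposition 7 for a sequence $n\to\infty$. Since $G$ is infinite, we can left-translate them so that their images are disjoint. Along any branch of the $n$-tree,
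$$\sum_{\text{edges}}\rho_t(\text{length})\le\sum_{R>t}\nu_R\,C_R(\phi)\le Cn\sum_{R>t}\frac{\nu_R}{v(R)} .$$
Since (D) fails, we can fix $t$, independent of $n$, so that the right side is at most $\eta n$.

Put $T(y,x)=\theta e^{-\rho_t(d(x,y))}$ if $y$ is a child of $x$ in one of the trees, and $T(y,x)=0$ otherwise. Each row of $T$ has at most one nonzero entry, and each column has at most two. Since $\rho-\rho_t\le\tau(t)$, we have $T\in\mathcal A_\rho(G)$. Also $\|T\|_{\ell^q\to\ell^q}\le2^{1/q}\theta<1$. So $A=I-T$ is invertible on $\ell^q$.

Let $o$ be the root of the $n$-tree, and put $c_n=\sum_{j<n}T^j\delta_o$. Then $Ac_n=\delta_o$. At each of the $2^{n-1}$ leaves, $c_n$ is at least $\theta^{n-1}e^{-\eta n}$. Hence
$$\|c_n\|_p\ge(2^{1/p}\theta)^{n-1}e^{-\eta n}\to\infty,$$
and $A$ is not $\ell^p$-stable. This proves the last assertion of the theorem and shows that condition 4 fails.

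Now take $(p,q)=(1,2)$. Then $A$ is invertible on $\ell^2$ but not in $\mathcal A_\rho(G)$, so condition 2 fails.

For condition 3 we use Pták's theorem [13]: in a unital symmetric Banach $*$-algebra, the spectral radius satisfies $r(a)\le r(a^*a)^{1/2}$, and $a\mapsto r(a^*a)^{1/2}$ is the largest $C^*$-seminorm. In $\mathcal A_\rho(G)$ we have $r(T)\ge1$, since $I-T$ is not invertible. But $T^*T$ is diagonal with entries at most $2\theta^2<1$. So condition 3 fails. ∎

## 6. Proof of Theorem 4

For $f\in\ell^1(G)$, let $r_1(f)$ be the spectral radius in $\ell^1(G)$. Let $\|f\|_*$ be the supremum of $\|\pi(f)\|$ over all unitary representations $\pi$ of $G$. We look for $f$ with
$$r_1(f)>\|f\|_* . \tag{7}$$

Let $G$ be countable and let $S\subset G$ be finite and nonempty. Let $c:G\to[0,1]$ equal $1$ on $S$, with $\sum_{a\notin S}c(a)\le1$. Take independent random variables $z_{a,b}$, uniform on the unit circle, and put
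$$f_z=\sum_{a,b\in G}z_{a,b}\,c(a)c(b)\,\delta_{ab}.$$
Powers below are convolution powers.

**Lemma 9.**

(i) $\mathbb E\log\|f_z\|_*\le\frac74\log|S|+\log5$.

(ii) If $g=a_1\cdots a_{2n}$, then $\mathbb E\log|f_z^n(g)|\ge\sum_i\log c(a_i)$.

(iii) $\mathbb E\log r_1(f_z)=\lim_{j\to\infty}2^{-j}\,\mathbb E\log\|f_z^{2^j}\|_1$.

*Proof.* (i) Let $m=|S|$ and $Z=(z_{a,b})_{a,b\in S}$. The operator $\sum_{a,b\in S}z_{a,b}\pi(a)\pi(b)$ is the product of a row of $m$ unitaries, the matrix $Z\otimes I$, and a column of $m$ unitaries. So its norm is at most $m\|Z\|$. The other terms of $f_z$ have total $\ell^1$-norm at most $2m+1$. Since
$$\mathbb E\|Z\|^4\le\mathbb E\operatorname{tr}\big((ZZ^*)^2\big)=2m^3-m^2,$$
we get $\mathbb E\|f_z\|_*\le5m^{7/4}$. Apply Jensen's inequality.

(ii) This is the classical bound of a Mahler measure by an extreme coefficient. We may assume that all $c(a_i)>0$. Let $I$ be the set of pairs $(a_{2i-1},a_{2i})$.

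Multiply all variables with index outside $I$ by a common unimodular number $\zeta$. This preserves their joint law and makes $f_z^n(g)$ a polynomial in $\zeta$. Jensen's formula gives $\mathbb E\log|f_z^n(g)|\ge\mathbb E\log|P|$, where $P$ is the constant term of that polynomial.

We have $P=\sum_\alpha m_\alpha\gamma^\alpha z^\alpha$, where $\alpha$ ranges over finitely many multi-indices in $\mathbb N_0^I$, the $m_\alpha$ are positive integers, and $\gamma_{a,b}=c(a)c(b)$. The linear function $\alpha\mapsto\log\gamma^\alpha$ attains its maximum over the Newton polytope of $P$ at a vertex $\beta$. The given factorization of $g$ contributes a monomial to $P$, so $\gamma^\beta\ge\prod c(a_i)$.

Choose $u\in\mathbb Z^I$ such that $\langle u,\cdot\rangle$ is maximized on the polytope only at $\beta$. Replace $z_i$ by $\zeta^{u_i}z_i$, which again preserves the law. The leading coefficient in $\zeta$ is $m_\beta\gamma^\beta z^\beta$. Jensen's formula now gives $\mathbb E\log|P|\ge\log(m_\beta\gamma^\beta)\ge\log\gamma^\beta$.

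(iii) The variables $2^{-j}\log\|f_z^{2^j}\|_1$ are bounded above and decrease to $\log r_1(f_z)$. Use monotone convergence. ∎

*Proof of (a).* As noted in the introduction, "if" is known. Samei and Wiersma [15] proved that in a quasi-Hermitian group, each finitely supported $f$ has the same spectrum in $\ell^1(G)$ as in $C_r^*(G)$. So it suffices to find a finitely supported $f$ satisfying (7). Inequality (7) passes from a subgroup to the whole group. We may therefore assume that $G$ is finitely generated and that
$$\chi=\lim_n\tfrac1n\log V(n)=\inf_n\tfrac1n\log V(n)>0 .$$

Take $S=B(R)$ and $c=1_S$. By (ii), $\mathbb E\log|f_z^n(g)|\ge0$ for all $g\in B(2nR)$. The arithmetic–geometric mean inequality gives
$$\mathbb E\log\|f_z^n\|_1\ge\log V(2nR)\ge2nR\chi .$$
By (iii), $\mathbb E\log r_1(f_z)\ge2R\chi$. For large $R$ this exceeds $\frac74\log V(R)+\log5$. By (i), some $f_z$ satisfies (7). ∎

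*Proof of (b).* A unital $*$-representation of $\ell^1(G,e^{\rho(|\cdot|)})$ is continuous and sends each $\delta_g$ to a unitary. So the largest $C^*$-seminorm on this algebra is $\|\cdot\|_*$. Its spectral radius dominates $r_1$. By Pták's theorem, it suffices to find $f$ in the algebra satisfying (7).

Let $H$ denote Shannon entropy, let $\mu_k=\mu^{*k}$, and let $h=\inf_kH(\mu_k)/k>0$ be the asymptotic entropy. If $W_k$ is the $\mu$-random walk, then $-\frac1k\log\mu_k(W_k)\to h$ in $L^1$, by the Shannon theorem for random walks [4, 8].

Put $S=\{a:\mu_k(a)\ge e^{-1.1kh}\}$. Then $S$ is nonempty for large $k$, and
$$\log|S|\le1.1\,kh,\qquad -\sum_{a\notin S}\mu_k(a)\log\mu_k(a)=o(k).$$
Since $\rho$ is subadditive, $\sum_a\mu_k(a)\rho(|a|)<\infty$. Choose $L=L(k)$ with $\sum_a\mu_k(a)(\rho(|a|)-L)_+\le1$. Define $c=1$ on $S$ and
$$c(a)=\mu_k(a)\,e^{-(\rho(|a|)-L)_+}\qquad(a\notin S).$$
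Then $c$, and hence each $f_z$, belongs to the weighted algebra. Moreover
$$\kappa_k:=-\sum_a\mu_k(a)\log c(a)=o(k).$$

By concavity of the logarithm,
$$\log\|f_z^n\|_1\ge H(\mu_{2nk})+\sum_g\mu_{2nk}(g)\log|f_z^n(g)| .$$
Average (ii) over independent $a_1,\dots,a_{2n}$ with law $\mu_k$. This shows that the last sum has expectation at least $-2n\kappa_k$. By (iii),
$$\mathbb E\log r_1(f_z)\ge2kh-o(k).$$
By (i), $\mathbb E\log\|f_z\|_*\le1.925\,kh+\log5$. So for large $k$ some $f_z$ satisfies (7). ∎

*Proof of (c).* Bartholdi [10] proved that $\log V(n)\le Cn^{\alpha_0}$. So (D) holds for $\rho(n)=n^\beta$ when $\alpha_0\le\beta<1$, by the estimate in §2. The map $f\mapsto(f(x^{-1}y))_{x,y}$ identifies $\ell^1(G,e^{\rho(|\cdot|)})$ with the translation-invariant matrices in $\mathcal A_\rho(G)$. The inverse of an invariant matrix is invariant, so Theorem 1 gives symmetry.

Erschler and Zheng [5] constructed, for each $\varepsilon>0$, a probability measure $\mu$ on $G$ with finite entropy, nontrivial Poisson boundary and $\mu\{|g|\ge r\}\le C_\varepsilon r^{-\alpha_0+\varepsilon}$. Its asymptotic entropy is positive by the entropy criterion [4, 8]. If $\beta<\alpha_0$, take $\varepsilon<\alpha_0-\beta$. Then $\sum\mu(g)|g|^\beta<\infty$, and (b) applies. ∎

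## References

1. A. Aldroubi, A. Baskakov, I. Krishtal, *Slanted matrices, Banach frames, and sampling*, J. Funct. Anal. 255 (2008).
2. B. A. Barnes, *The spectrum of integral operators on Lebesgue spaces*, J. Operator Theory 18 (1987).
3. T. Delabie, J. Koivisto, F. Le Maître, R. Tessera, *Quantitative measure equivalence between amenable groups*, Ann. H. Lebesgue 5 (2022).
4. Y. Derriennic, *Quelques applications du théorème ergodique sous-additif*, Astérisque 74 (1980).
5. A. Erschler, T. Zheng, *Growth of periodic Grigorchuk groups*, Invent. Math. 219 (2020); arXiv:1802.09077.
6. G. Fendler, K. Gröchenig, M. Leinert, J. Ludwig, C. Molitor-Braun, *Weighted group algebras on groups of polynomial growth*, Math. Z. 245 (2003).
7. K. Gröchenig, M. Leinert, *Symmetry and inverse-closedness of matrix algebras and functional calculus for infinite matrices*, Trans. Amer. Math. Soc. 358 (2006).
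8. V. A. Kaimanovich, A. M. Vershik, *Random walks on discrete groups: boundary and entropy*, Ann. Probab. 11 (1983).
9. L. Köhldorfer, P. Balazs, *Wiener pairs of Banach algebras of operator-valued matrices*, arXiv:2407.16416.
10. L. Bartholdi, *The growth of Grigorchuk's torsion group*, Internat. Math. Res. Notices (1998).
11. T. Omland, *Discrete hermitian groups are FC-hypercentral*, arXiv:2610.40226.
12. R. Palma, *Quasi-symmetric group algebras and C\*-completions of Hecke algebras*, arXiv:1210.3807.
13. V. Pták, *On the spectral radius in Banach algebras with involution*, Bull. London Math. Soc. 2 (1970).
14. E. Samei, V. Shepelska, *Norm-controlled inversion in weighted convolution algebras*, J. Fourier Anal. Appl. 25 (2019).
15. E. Samei, M. Wiersma, *Quasi-Hermitian locally compact groups are amenable*, Adv. Math. 359 (2020); arXiv:1805.07908.
16. C. E. Shin, Q. Sun, *Stability of localized operators*, J. Funct. Anal. 256 (2009).
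17. Q. Sun, *Wiener's lemma for infinite matrices*, Trans. Amer. Math. Soc. 359 (2007).
18. Q. Sun, *Stability criterion for convolution-dominated infinite matrices*, Proc. Amer. Math. Soc. 138 (2010); arXiv:0907.3954.
19. R. Tessera, *Left inverses of matrices with polynomial decay*, J. Funct. Anal. 259 (2010); arXiv:0801.1532.
20. R. Tessera, *The inclusion of the Schur algebra in $B(\ell^2)$ is not inverse-closed*, Monatsh. Math. 164 (2011).
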